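\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathop{\mathsf{X}}}
\newcommand{\F}{\mathop{\mathsf{F}}}
\newcommand{\G}{\mathop{\mathsf{G}}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\tsys}{\mathcal{S}}
\newcommand{\maps}{\mathcal{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\val}{\mathit{val}}
\newcommand{\lt}[1]{\mathit{#1}}

\title{Verifying Hyperliveness with LTL Prophecies: Completeness, Decidability, and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Verifying Hyperliveness with LTL Prophecies}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A HyperLTL formula with quantifier alternation can be verified by replacing its existential quantifiers with strategies that consult prophecies about the universal traces. With prophecies written in LTL, this method is sound but incomplete, and the known completeness theorems use arbitrary $\omega$-regular prophecies. We determine what LTL prophecies can prove. Together with deterministic history variables, they are complete for every quantifier prefix, even when restricted to the forms $\neg h\U h'$ and $\G\F h$. Without history variables, the existence of a proof is decidable for exactly those prefixes that have at most one block of existential quantifiers. For these prefixes, we characterize the provable instances by a finite semigroup of predicate transformers. Deciding whether a $\forall^*\exists^*$ formula has a proof is EXPSPACE-complete in the size of the system and 3EXPSPACE-complete in the size of the formula. For $\forall^*\exists^*\forall^*$ formulas, the first bound rises to 2EXPSPACE.
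\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

HyperLTL~\cite{hyperltl} specifies relations between the executions of a system by prefixing an LTL formula with quantifiers over traces. If all quantifiers are universal, it is enough to check an LTL property on a product of copies of the system~\cite{frs}. Hyperliveness properties such as generalized noninterference need an alternation, because they ask that any given executions be matched by a further one.

Coenen, Finkbeiner, S\'anchez, and Tentrup~\cite{cfst} made such formulas accessible to model checkers for the universal fragment. In their method, a strategy builds the existential traces step by step. It may consult \emph{prophecies}, which are LTL formulas whose truth values on the rest of the universal traces are disclosed in every step. On a system with free inputs $a$ and $b$, for example,
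\begin{equation}\label{eq:next}
\forall\pi.\,\exists\pi'.\ \G(b_{\pi'}\leftrightarrow\X a_\pi)
\end{equation}
is proved by the strategy that copies the prophecy $\X a_\pi$. Theorems~4 and~5 of~\cite{cfst} state that a successful strategy establishes the formula. The same paper notes that the converse fails, since LTL cannot count. A variant of its example is
\begin{equation}\label{eq:parity}
\forall\pi.\,\exists\pi'.\ \G(\neg a_\pi\rightarrow b_{\pi'})\wedge\G\big(a_\pi\rightarrow(b_{\pi'}\leftrightarrow\neg\X b_{\pi'})\big).
\end{equation}
This formula holds, but the first value of $b_{\pi'}$ must give the parity of the length of the initial run of $a$'s on $\pi$.

Beutner and Finkbeiner~\cite{bf22} obtained completeness for $\forall^*\exists^*$ formulas by admitting all $\omega$-regular prophecies, and Winter and Zimmermann~\cite{wz} extended this to every prefix. These theorems leave two questions about the original method. How little must be added to LTL prophecies to make them complete? And if nothing is added, can one tell whether suitable prophecies exist? Each choice of prophecies gives a finite game, but there are infinitely many choices, so a user whose attempt fails cannot tell whether to keep trying.

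In this paper, we answer both questions. First, it suffices to add \emph{history variables}, that is, outputs of a deterministic automaton that reads the universal traces. A formula with any prefix holds if, and only if, it has a proof whose prophecies are of the forms $\neg h\U h'$ and $\G\F h$ for history variables $h,h'$ (Theorem~\ref{thm:history}).

Second, we characterize the instances that need no history variables (Theorem~\ref{thm:char}). Every letter of the universal traces acts as a predicate transformer on a parity automaton. We close these transformers under composition and under an operation $\sharp$, which describes a loop that is repeated more often than any prophecy can count. A proof exists exactly if the strategy can win every lasso built from the closure. Together with lower bounds, this classifies the \emph{prophecy synthesis problem}, which asks whether a proof exists, for every prefix:
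\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{lll}
\hline
Prefix & In the size of the system & In the size of the formula\\
\hline
$\exists^*\forall^*$ & \multicolumn{2}{l}{a proof exists iff the formula holds}\\
$\forall^+\exists^+$ & EXPSPACE-complete & 3EXPSPACE-complete\\
$\forall^+\exists^+\forall^+$ & 2EXPSPACE-complete & 3EXPSPACE-complete\\
all others & \multicolumn{2}{l}{undecidable, already for a fixed formula}\\
\hline
\end{tabular}
\end{center}
Model checking $\forall^*\exists^*$ formulas is in PSPACE in the size of the system~\cite{frs}. Finding out whether LTL prophecies can prove such a formula is therefore strictly harder than finding out whether it is true. We also determine the decidable prefixes for prophecies that may mention earlier existential traces (Theorem~\ref{thm:extended}).

\paragraph{\bf Related Work.}
The closest results are the completeness theorems~\cite{bf22,wz} and the sound games for arbitrary prefixes of~\cite{bf25}. History and prophecy variables were combined by Abadi and Lamport~\cite{al} to obtain refinement mappings. Our history variables order the runs of an automaton by age, a device that goes back to McNaughton~\cite{mcn}. Colcombet~\cite{colcombet} showed that a deterministic annotation can make regular properties first-order.

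Our closure is a game analogue of Henckell's computation of aperiodic pointlike sets~\cite{henckell}, and Lemma~\ref{lem:chain} follows the induction that Wilke~\cite{wilke} and Place and Zeitoun~\cite{pz} use for first-order definability and separation. In a game, the opponent chooses among indistinguishable words adaptively. We therefore need a greatest fixed point where these works take a union. Summaries of finite words by states and colors are familiar from delay games~\cite{hkt,kz}, where the lookahead is finite. Our space bound limits the nesting of $\sharp$, as is done for distance automata~\cite{kirsten}. The lower bounds use a succinct form of the construction of Cho and Huynh~\cite{ch} (see also~\cite{krsz}) and the technique of letting one player mark the errors of the other~\cite{vs}. The reduction in Theorem~\ref{thm:extended} borrows from the undecidability of regular colorings of automatic graphs~\cite{bfm}.

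%=====================================================================
\section{Preliminaries}
%=====================================================================

\paragraph{HyperLTL and Transition Systems.}
We use the model of~\cite{cfst}. A transition system $\tsys$ is a finite Moore machine with input propositions $I$ and output propositions $O$. Its size includes its transition table. Each input sequence determines a trace over $2^{I\cup O}$. A HyperLTL formula $\Phi$ consists of a prefix of quantifiers over trace variables and a body $\varphi$, which is an LTL formula over atoms $a_\pi$. We write $\tsys\models\Phi$ if $\Phi$ holds with the variables ranging over the traces of $\tsys$. We regard a tuple of traces as one word over a product alphabet. A prefix \emph{contains} each of its subsequences, so the prefixes that do not contain $\exists\forall\exists$ are those in $\forall^*\exists^*\forall^*$.

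\paragraph{Automata and Games.}
A deterministic parity automaton (DPA) accepts if the largest color seen infinitely often is even. A B\"uchi automaton with $n$ states has an equivalent DPA with $2^{O(n\log n)}$ states and $O(n)$ colors~\cite{piterman}. Parity games are positionally determined, and $\omega$-regular games are won with computable finite-state strategies~\cite{gtw}. Every $\omega$-regular relation contains the graph of a function with the same domain whose graph is $\omega$-regular~\cite{siefkes}. A deterministic finite automaton is \emph{counter-free} if $q\cdot u^r=q$ with $r\geq1$ implies $q\cdot u=q$. In that case, the state reached on a word is first-order definable~\cite{mp}.

\paragraph{Types.}
The \emph{$k$-type} of a word is the set of first-order sentences of quantifier rank at most $k$ that it satisfies, over the order and the letter predicates. We use the following standard facts~\cite{kamp,dg}.
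\begin{enumerate}
\item[(T1)] There are finitely many $k$-types. First-order logic and LTL define the same sets of infinite words.
\item[(T2)] The $k$-type of a finite or infinite concatenation is determined by the $k$-types of its factors. In particular, the $k$-types of nonempty finite words form a semigroup.
\item[(T3)] The words $u^r$ and $u^{r+1}$ have the same $k$-type if $r\geq2^k$.
\end{enumerate}

\paragraph{Strategies and Prophecies.}
A \emph{prophecy} for an existential variable is a quantifier-free formula over the universal variables that precede it.

\begin{definition}
A \emph{proof} of $\Phi$ on $\tsys$ gives each existential variable $\pi$ a finite set of prophecies and a finite-state strategy. At position $i$, the strategy reads the letters of the preceding universal traces and the truth values of its prophecies at $i$, and it chooses the input of $\pi$ at $i$. The body must hold for every choice of the universal traces. The \emph{prophecy synthesis problem} asks whether $\Phi$ has a proof on $\tsys$.
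\end{definition}

The strategies define Skolem functions, so a proof implies $\tsys\models\Phi$. A proof is checked as in~\cite{cfst}: add a fresh input $p$ for each prophecy $\psi$, compose the system copies with the strategies, and verify the universal formula $\bigwedge\G(p\leftrightarrow\psi)\rightarrow\varphi$. By (T1), we may assume that the prophecies disclose the $k$-type of the remaining universal word, for some $k$.

The formal statement in~\cite{cfst} lets a strategy read only earlier positions, while its examples use the current prophecy. We follow the examples. Since prophecies may use $\X$, the only difference is whether the first move has to be constant.

For $\exists^*\forall^*$ formulas, truth and provability coincide, because a nonempty $\omega$-regular set of witnesses has an ultimately periodic member (cf.~\cite{bf25}).

%=====================================================================
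\section{Model Checking with LTL Prophecies}
%=====================================================================

\subsection{Model Checking with History Variables}

A \emph{history variable} for an existential variable is a Boolean output of a deterministic Mealy machine that reads the preceding universal traces. In a \emph{proof with history variables}, the prophecies may mention these outputs. Such a proof is still checked by a universal HyperLTL formula: the state and the outputs of the machine become fresh inputs, and an LTL premise fixes their initial values and their updates. For~\eqref{eq:parity}, it suffices to track the parity of the position and to ask whether the next $\neg a$ occurs at an even position.

\begin{theorem}[Completeness with History Variables]\label{thm:history}
For every transition system $\tsys$ and every HyperLTL formula $\Phi$, it holds that $\tsys\models\Phi$ if, and only if, $\Phi$ has a proof with history variables in which every prophecy has the form $\neg h\U h'$ or $\G\F h$ for history variables $h,h'$.
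\end{theorem}

\begin{proof}
Such a proof again defines Skolem functions. Conversely, let $\tsys\models\Phi$. We choose Skolem functions with $\omega$-regular graphs from left to right. Once the earlier functions are substituted, the relation between the preceding universal traces $x$ and the input sequences that witness the next existential variable is definable in monadic second-order logic and total. It therefore contains such a function $f$~\cite{siefkes}.

For each input letter $\upsilon$, some DPA reads $x$ with position $i$ marked and accepts iff $f(x)$ has $\upsilon$ at $i$. The strategy can run these automata on the unmarked past. Take their disjoint union, and add for each state a copy that treats the first letter as marked. It now suffices to solve the following task for a DPA with $n$ states: at each position $i$, determine from which states the suffix $x[i,\infty]$ is accepted.

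The Mealy machine keeps a list of all $n$ states. On reading the letter at position $t$, it replaces each entry by its successor, deletes all but the first occurrence of each state, and appends the missing states in a fixed order. Let $g_t(l)$ be the new index of the successor of entry $l$. Then $g_t(l)\leq l$, with equality iff the first $l$ entries have distinct successors. Call $t$ an \emph{$l$-event} if $g_t(l)<l$. An $l$-event is an $l'$-event for all $l'\geq l$. For each $l$, the machine also counts the $l$-events modulo $n$. It has three kinds of outputs:
\begin{itemize}
\item $h_{l,c}$ holds at $l$-events with counter value $c$;
\item $h_{l,c,j,j'}$ holds at $t$ if $h_{l,c}$ holds and $g_t(j)=j'$;
\item $h'_{l,c}$ holds if entry $l$ has color $c$.
\end{itemize}
The prophecies are $\neg h_{l,c}\U h_{l,c,j,j'}$ and $\G\F h'_{l,c}$. The strategy knows the list and the counters. For every $l$ and $r\leq n$, it thus learns whether there is an $r$-th $l$-event from the current position on, and if so, its map $g_t$.

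Follow the run from a given state by its index in the list. The index never grows, and it drops exactly at the events for its present value. There are at most $n-1$ drops. Suppose that the maps $g_t$ of the first $r$ drops are known, and that the index after them is $l$. Up to then the index was at least $l$, so every $l$-event was one of these drops. The known maps therefore give the number $r'\leq r$ of these $l$-events. The next drop, if there is one, is the $(r'+1)$-st $l$-event, and $r'+1\leq n$. By induction, the strategy computes the final index $l$ of the run. The prophecies $\G\F h'_{l,c}$ then tell it whether the run accepts.
\qed
\end{proof}

Neither form can be dropped. Prophecies $\neg h\U h'$ define open sets at position~$0$, and $\G\F a$ is not a Boolean combination of open sets. Hence they cannot prove $\forall\pi.\exists\pi'.\,b_{\pi'}\leftrightarrow\G\F a_\pi$. Prophecies $\G\F h$ are constant along a trace. With finitely many of them, a strategy for~\eqref{eq:next} predicts only finitely many of the traces on which $b$ is always false.

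\subsection{Model Checking with Synthesized Prophecies}

We return to proofs without history variables. Let the prefix be in $\forall^*\exists^*\forall^*$. Let $A$ be the alphabet of the first universal block, restricted to the letters that occur on traces, and let $B$ be the input alphabet of the existential block. Let $R$ contain $(x,y)\in(A\times B)^\omega$ if $x$ is not a tuple of traces, or if the body holds for $x$, the traces with inputs $y$, and all choices of the last universal block.

In the \emph{game} $R$, the $\forall$-player produces $x$ letter by letter and the $\exists$-player answers with $y$. She \emph{wins with LTL prophecies} if, for some $k$, she can ensure $(x,y)\in R$ when told the $k$-type of $x[i,\infty]$ before she chooses $y_i$. For fixed $k$, this is an $\omega$-regular game in which the $\forall$-player announces the types and loses if he lies. Finite-state strategies thus suffice, and she wins with LTL prophecies iff $\Phi$ has a proof.

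\subsubsection{Predicate Transformers.}
Fix a DPA for $R$ with states $Q$, initial state $q_0$, transition function $\delta$, and coloring $\alpha\colon Q\to C=\{0,\dots,c_{\max}\}$. A \emph{pair} $(q,c)\in P=Q\times C$ records a state and the largest color seen since some earlier point. The letter $(a,b)$ leads from $(q,c)$ to $(q',\max(c,\alpha(q')))$, where $q'=\delta(q,a,b)$. For $a\in A$ and $X\subseteq P$, let
\[
f_a(X)=\{p\in P\mid (a,b)\text{ leads from $p$ into $X$ for some }b\in B\}.
\]

We write composition of monotone maps on $2^P$ as a product, and $\bar g$ for the idempotent power of $g$. Define the monotone map $g^\sharp$ by
\[
g^\sharp(X)=\text{the largest }Y\subseteq\bar g(X)\text{ with }Y\subseteq g(Y).
\]
This is the limit of the decreasing sequence
\begin{equation}\label{eq:iter}
Y_0=\bar g(X),\qquad Y_{j+1}=Y_0\cap g(Y_j).
\end{equation}
For a set $\maps$ of monotone maps, $\gen{\maps}$ is its closure under products and $\sharp$. Let $\maps_A=\{f_a\mid a\in A\}$. Every map in $\gen{\maps_A}$ fixes $\emptyset$ and $P$.

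\begin{lemma}\label{lem:sharp}
We have $g\,g^\sharp=g^\sharp=g^\sharp g$. If $g$ is idempotent, then $g^\sharp=g$. Otherwise, the image of $g^\sharp$ is a proper subset of the image of $g$.
\end{lemma}

\begin{proof}
Let $\bar g=g^r$ and $Y=g^\sharp(X)$. The sequence $Y,g(Y),g^2(Y),\dots$ increases, so $g(Y)\subseteq\bar g(Y)\subseteq\bar g(X)$. By maximality, $g(Y)=Y$. Hence $g^\sharp(X)$ is the largest fixed point of $g$ inside $g^r(X)$. A fixed point lies inside $g^r(X)$ iff it lies inside $g^{r+1}(X)$, as one sees by applying $g$ or $g^{r-1}$. This gives $g^\sharp g=g^\sharp$. If $g$ is idempotent, then $g(X)$ is itself a fixed point. Otherwise, some set in the image of $g$ is not a fixed point.
\qed
\end{proof}

Each $t\in\gen{\maps_A}$ defines a parity game $\mathcal G(t)$. In state $q$, the $\exists$-player picks a set $X$ with $(q,0)\in t(X)$, and the $\forall$-player picks $(q',c)\in X$. This emits the color $c$, and play continues in $q'$. Let $W(t)\subseteq P$ consist of the pairs whose state is winning for the $\exists$-player.

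\begin{theorem}[Characterization of Provability]\label{thm:char}
The $\exists$-player wins $R$ with LTL prophecies if, and only if,
\begin{equation}\label{eq:cond}
(q_0,0)\in s(W(t))\qquad\text{for all }s,t\in\gen{\maps_A}.
\end{equation}
\end{theorem}

The natural DPA for~\eqref{eq:parity} has two states that oblige the next value of $b$ to be true and false, respectively. The map $f_a$ swaps them, and $f_{\neg a}(W(f_{\neg a}))$ contains only the first. A fixed point of $f_a$ that omits one of them omits both, and hence omits $q_0$. So~\eqref{eq:cond} fails for $s=f_a^\sharp f_{\neg a}$ and $t=f_{\neg a}$.

The proof of the theorem needs a way to evaluate finite words in first-order logic. Regard a nonempty set $\maps$ of monotone maps as an alphabet. A \emph{chain} for a word $f_1\cdots f_n$ is a sequence of sets $X_0,\dots,X_n$ with $X_{i-1}\subseteq f_i(X_i)$ for all $i$. A \emph{valuation} of $\maps^+$ assigns to each word $w$ a map $\val(w)\in\gen{\maps}$ and, for each $X$, a chain for $w$ from $\val(w)(X)$ to $X$. Both must be first-order definable. That is, sentences determine $\val(w)$, and for all $X,Y$ a formula selects the positions $i$ with $X_i=Y$ in the chain that ends in $X$.

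\begin{lemma}\label{lem:chain}
The set $\maps^+$ has a valuation.
\end{lemma}

\begin{proof}
We use two constructions on words that are cut, in a definable way, into factors that already have values and chains. If the number of factors is bounded, we can \emph{concatenate}: multiply the values and join the chains from right to left. If the word $h_1\cdots h_m$ of the values of the factors itself has a value and chains, we can \emph{substitute}: keep that value, and refine each step $Y_{j-1}\subseteq h_j(Y_j)$ by the chain of the $j$-th factor that ends in $Y_j$, shrinking its first set to $Y_{j-1}$. Both constructions preserve definability, by relativizing formulas to the factors.

Let $T=\gen{\maps}$. We use lexicographic induction on $(|T|,|\maps|)$.

\emph{Case 1: $\maps=\{a\}$.} Let $\bar a=a^r$. Give the word of length $n$ the value $v_n=a^n$ if $n<r$, and $v_n=a^\sharp$ otherwise; let $v_0$ be the identity. We have $v_{n+1}(X)\subseteq a(v_n(X))$, because $a^\sharp(X)\subseteq a^r(X)$ and $a\,a^\sharp=a^\sharp$. So $X_i=v_{n-i}(X)$ is a chain. It depends only on the distance to the end, counted up to $r$.

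\emph{Case 2: $|\maps|\geq2$ and $Ta\neq T$ for some $a\in\maps$.} Let $\maps'=\maps\setminus\{a\}$. Both $a^+$ and $\maps'^+$ have valuations, by Case~1 and by induction. Cut a word into a prefix in $a^*$, a sequence of maximal blocks in $\maps'^+a^+$, and a suffix in $\maps'^*$. Value each block by concatenation. Since $a^\sharp=a^\sharp a$, its value lies in $Ta$. The set $Ta$ is closed under products, and also under $\sharp$ because $g^\sharp=g^\sharp g$. Thus $\gen{Ta}=Ta\subsetneq T$, and $(Ta)^+$ has a valuation by induction. Substitute, and then concatenate with the prefix and the suffix, where these parts are nonempty.

\emph{Case 3: $|\maps|\geq2$ and $aT\neq T$ for some $a\in\maps$.} Argue in the same way with blocks in $a^+\maps'^+$, using $g^\sharp=g\,g^\sharp$.

\emph{Case 4: $aT=T=Ta$ for all $a\in\maps$.} Multiplication by $a$ on either side permutes $T$. Hence every $\bar a$ is the identity element $e$ of $T$. Let $z\in T$ be the idempotent power of the product of all $a^\sharp$ with $a\in\maps$, and let $Z=z(X)$. If $e(Y)=Y$, then $a^\sharp(Y)\subseteq Y$, and $a^\sharp(Y)$ is again fixed by $e$. Applying the factors of $z$ to $Z$ one after the other thus gives a decreasing sequence. It ends in $z(Z)=Z$, so it is constant. Therefore $a^\sharp(Z)=Z$, and hence $a(Z)=Z$, for all $a\in\maps$. Moreover $Z\subseteq e(X)$, so $Z=a(Z)\subseteq a(e(X))=a(X)$. Give every word the value $z$ and the chain $Z,\dots,Z,X$.
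\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:char}]
\emph{Sufficiency.} Assume~\eqref{eq:cond}. Read each letter $a$ as $f_a$ and take a valuation. Choose $k$ such that $\val(u)$ depends only on the $k$-type of $u$, and let $K_m$ be the set of nonempty finite words of type $m$.

For an idempotent type $e$, the set $K_e^\omega$ is first-order definable, by the merging argument of Thomas~\cite{thomas}. Namely, $x\in K_e^\omega$ iff there is an $i$ with $x[0,i)\in K_e$ such that infinitely many $j>i$ satisfy
\[
x[i,j)\in K_e,\quad\text{and}\quad x[i,l)\text{ and }x[j,l)\text{ have the same $k$-type for some }l>j.
\]
The cut points of a factorization have this property. Conversely, choose such positions $j_1<j_2<\cdots$, each beyond the witness $l$ of the previous one. Then $x[j_r,j_{r+1})$ has the type of $x[i,j_{r+1})$, which is $e$.

By Ramsey's theorem, every $x$ lies in some $K_mK_e^\omega$ with $e$ idempotent. These sets are definable, so the $\exists$-player learns at the start the first such $(m,e)$ in a fixed order. Let $s$ and $t$ be the values of the words in $K_m$ and $K_e$. She cuts $x$ into blocks. Each block is the shortest word that lies in $K_m$ (for the first block) or in $K_e$ (for the others) and leaves a remainder in $K_e^\omega$.

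At the start of each block, she resets the color component of the pair to $0$ and selects a target $X$. For the first block, $X=W(t)$. For a later block that starts in state $q$, the target is the move from $q$ of her positional winning strategy in $\mathcal G(t)$. In both cases the current pair lies in the first set of the block's chain for $X$. By the definition of $f_a$, she can keep the pair in the successive sets of the chain, and so end the block in $X$.

To do so at position $i$, she must know the next set of the chain and whether the block ends. Given $m$, $e$, and $X$, this information is first-order definable from $i$ and the starting position of the block. She knows that position and the past. By (T2), applied to the word with these positions marked, the type of $x[i,\infty]$ of a fixed large rank tells her the rest.

The pairs at the ends of the blocks form a play of $\mathcal G(t)$ that follows her winning strategy. Its colors are the largest colors in the blocks, so the DPA accepts.

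\emph{Necessity.} Fix $k$. Consider finite plays in which the $\forall$-player announces, with each letter, the $k$-type of the part of his finite word that starts with this letter. Say that he \emph{enforces} $(g,m)$ if, for every $X$ and from every pair outside $g(X)$, he has a strategy that stops after finitely many letters, produces a word of type $m$, makes only true announcements, and ends outside $X$. We claim that for each $g\in\gen{\maps_A}$ he enforces $(g,m)$ for some $m$.

For $f_a$, he plays $a$ and stops. If he enforces $(g,m)$ and $(g',m')$, then he enforces $(gg',mm')$. He first avoids $g'(X)$, multiplying his announcements by $m'$ on the right, and then avoids $X$.

Now let him enforce $(g,m)$, and choose $r$ with $g^r=\bar g$ and $m^{r+1}=m^r$, using (T3). We show that he enforces $(g^\sharp,m^r)$. A pair outside $g^\sharp(X)$ lies outside some $Y_j$ of~\eqref{eq:iter}. If it lies in $Y_0$, then it lies outside $g(Y_{j-1})$. He then uses his strategy for $g$ to reach a pair outside $Y_{j-1}$, multiplying his announcements by $m^r$ on the right. After at most $j$ such phases, the pair is outside $Y_0=g^r(X)$, and he finishes by enforcing $(g^r,m^r)$. Since $m\,m^r=m^r$, his announcements are true whatever the number of phases. This proves the claim.

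Suppose that $(q_0,0)\notin s(W(t))$, and that he enforces $(s,m)$ and $(t,m')$. In a first block, he reaches a pair outside $W(t)$. Fix his positional winning strategy in $\mathcal G(t)$. For a state $q$ from which he wins, let $U_q$ be the set of its answers to the legal moves at $q$. Then $(q,0)\notin t(P\setminus U_q)$, for otherwise $P\setminus U_q$ would be a legal move with an answer in $U_q$. So he can reset the color and play a block of type $m'$ that ends in $U_q$. Repeating this forever simulates a play of $\mathcal G(t)$ that he wins, and the DPA rejects.

All blocks after the first have type $m'$. By (T2), his announcement at each position thus determines the true $k$-type of the infinite suffix. He can supply these types to any strategy of the $\exists$-player, and so defeats it. As $k$ was arbitrary, she does not win with LTL prophecies.
\qed
\end{proof}

\begin{theorem}[Upper Bounds]\label{thm:upper}
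The prophecy synthesis problem for $\forall^*\exists^*\forall^*$ formulas is in 3EXPSPACE. For a fixed formula it is in 2EXPSPACE, and for a fixed $\forall^*\exists^*$ formula it is in EXPSPACE. If a proof exists, one can be computed.
\end{theorem}

\begin{proof}
We refute~\eqref{eq:cond} nondeterministically in space $2^{O(|P|)}$, plus the space for the DPA, and apply Savitch's theorem. This space suffices to store a map, to compute products and $\sharp$, and to solve $\mathcal G(t)$.

By Lemma~\ref{lem:sharp}, each $g\in\gen{\maps_A}$ is a product of factors $f_a$ and $h^\sharp$, where the maps $h$ are not idempotent and are recursively of the same form. The image of a product is no larger than the image of any factor. So each such $h$ has a strictly larger image than $g$, and the recursion has depth at most $2^{|P|}$. We guess $s$ and $t$ factor by factor, keeping one partial product per level.

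It remains to bound $|P|$. For a fixed $\forall^*\exists^*$ formula, the DPA is the product of a fixed DPA for the body with copies of $\tsys$, so $|P|$ is polynomial. In general, we determinize and complement a B\"uchi automaton for the complement of $R$, which has $|\tsys|^{O(n)}2^{O(|\varphi|)}$ states for $n$ quantifiers. Then $|P|$ is exponential for a fixed formula and doubly exponential otherwise.

If~\eqref{eq:cond} holds, solving the games for $k=1,2,\dots$ eventually yields a proof.
\qed
\end{proof}

%=====================================================================
\section{Lower Bounds for Prophecy Synthesis}
%=====================================================================

We describe reductions by \emph{abstract instances}. Such an instance has a prefix over variables $\pi_1,\dots,\pi_\ell$, and $\pi_j$ ranges over all infinite words over an alphabet $A_j$. A Moore machine, the \emph{checker}, reads the tuple of words. The body is an LTL formula $\chi$ over the letters and the outputs of the checker. Proofs are defined as before, but prophecies mention only the letters. In all our reductions the alphabets are fixed.

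\begin{lemma}\label{lem:real}
An abstract instance can be translated in polynomial time into a system $\tsys$ and a formula $\Phi$ such that $\Phi$ has a proof on $\tsys$ iff the instance has one. The prefix of $\Phi$ can be any prefix that contains the given one. The system depends only on the checker, and the body of $\Phi$ does not depend on its states or transitions.
\end{lemma}

\begin{proof}
The inputs of $\tsys$ are a proposition $\lt{on}$ and, for each $j$, a group $I_j$ of propositions that encodes $A_j$. The system simulates the checker as long as $\lt{on}$ holds, and otherwise moves to a sink. The initial state and the sink have empty output. The trace $\pi_j$ represents the word on $I_j$, where improper codes stand for a default letter. It is \emph{silent} if its codes are proper and its other inputs are false. A silent trace carries no information beyond its word.

Let $\lt{copy}$ say that $\lt{on}$ always holds on $\pi_\ell$ and that $\pi_\ell$ agrees with $\pi_j$ on $I_j$ for all $j<\ell$. The body requires the existential traces other than $\pi_\ell$ to be silent. It also requires $\lt{copy}\wedge\chi$ if $\pi_\ell$ is existential, and $\lt{copy}\rightarrow\chi$ if it is universal, with $\chi$ evaluated on $\pi_\ell$. Additional existential variables must have all inputs false, and additional universal variables are not mentioned.

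An abstract proof gives a proof of $\Phi$, since a strategy for $\pi_\ell$ can simulate the earlier strategies to establish $\lt{copy}$. Conversely, restrict a proof of $\Phi$ to silent universal traces $\pi_j$ with $j<\ell$, and to additional universal traces with all inputs false. The prophecies then speak only about the abstract letters.
\qed
\end{proof}

\begin{theorem}[Lower Bounds]\label{thm:lower}
For every prefix in $\forall^+\exists^+$, prophecy synthesis is EXPSPACE-hard for a fixed formula. For every prefix in $\forall^+\exists^+\forall^+$, it is 2EXPSPACE-hard for a fixed formula. For all these prefixes, it is 3EXPSPACE-hard for a fixed system.
\end{theorem}

\begin{proof}
Fix a deterministic Turing machine $M$. Let $w$ be a nonempty input, and let $N\geq|w|+2$ be such that $M$ uses at most $m=2^N$ cells on $w$. We build a game that the $\exists$-player wins with LTL prophecies iff $M$ does not accept $w$. We then implement it in size polynomial in $n$ and $|w|$, for $N=n$, $N=2^n$, and $N=2^{2^n}$. Choosing $M$ to decide a complete problem for the respective class, and $n$ polynomial in $|w|$, gives the three bounds.

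\emph{Step 1: An automaton that counts iff $M$ accepts.} We adapt the construction of~\cite{ch}. Write configurations as words of length $m$, so that each symbol is determined by three symbols of the previous configuration. Let $p$ be the least prime with $p\geq m$. For $0\leq i<p$, a word \emph{passes test $i$} if
\begin{itemize}
\item it has the form $C_0\$\cdots C_T\$$ with blocks $C_l$ of length $m$,
\item $C_0$ is the initial configuration and $C_T$ contains the accepting state, and
\item if $i<m$, symbol $i$ of each $C_{l+1}$ is the one determined by $C_l$.
\end{itemize}
Some word passes all tests iff $M$ accepts $w$. Test $i$ is performed by a deterministic automaton that stores the position in the current block, whether this block is the first, and a bounded number of symbols and flags for this block and the previous one. It enters a sink at the first violation. Any other state is determined by the last $2m+2$ letters read.

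The automaton $E$ has a sink and the states $(i,z)$, where $z$ is a non-sink state of test $i$. It starts with test $0$. On a new letter $\#$, it restarts with test $i+1\bmod p$ if $z$ is accepting, and enters the sink otherwise. We keep only reachable states. If $v$ passes all tests, then $(v\#)^j$ leads back to the initial state iff $p$ divides $j$.

If $M$ does not accept, then $E$ is counter-free. To see this, let $q\cdot u^r=q$, where $q$ is not the sink and $u$ is nonempty, and let $l$ be the number of $\#$'s in $u$. Suppose that $p$ does not divide $l$. The word between the last $\#$ of one copy of $u$ and the first $\#$ of the next is then submitted to every test, since $p$ is prime. It passes them all, which is impossible. So $p$ divides $l$, and all states $q\cdot u^j$ belong to the same test. For large $j$, the state of this test is determined by a suffix of $u^j$ that does not depend on $j$. Hence $q\cdot u^j=q\cdot u^{j+1}$ for large $j$, and taking a multiple of $r$ gives $q=q\cdot u$.

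\emph{Step 2: Making the transitions local.} The states of $E$ have $O(N)$ bits, and its transitions, including the prime $p$, are computable in space $O(N)$. So a fixed Turing machine with several tracks simulates $E$ on a circular tape of $N$ cells. Between two transitions it is \emph{ready}: its head is on cell $0$, its tape holds the unique encoding of a state of $E$, and its control state tells whether that state is initial. Initially it is ready, and its tape holds only $w$ and a mark on cell $0$.

We drive this machine by \emph{main letters}. A letter of $E$ starts the corresponding transition if the machine is ready, and freezes it forever otherwise. The letter $\lt{tick}$ performs one step, unless the machine is ready or frozen. We store the control state in the cell under the head. Each main letter then acts by a fixed \emph{local rule}, which computes a cell from itself and its two neighbors.

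If $M$ accepts, inserting enough ticks into $v\#$ gives a word $u$ such that, for every $r$, cell $0$ differs after $u^{pr}$ and $u^{pr+1}$. If $M$ does not accept, the main letters act on the reachable configurations as a counter-free automaton. Indeed, let $\xi\cdot u^r=\xi$, where $\xi$ is not frozen and $u$ is nonempty. If $u$ consists of ticks, then $\xi$ is ready and $\xi\cdot u=\xi$. Otherwise, consider the state of $E$ that $\xi$ encodes or is computing. Since $E$ is counter-free, this state is the same for all $\xi\cdot u^j$. Before the last non-tick letter of each copy of $u$, the machine is therefore in the same ready configuration. Thus $\xi\cdot u=\xi\cdot u^r=\xi$.

\emph{Step 3: The game.} In a \emph{round}, the $\forall$-player plays a \emph{visible letter}, the $\exists$-player answers, and he then picks a \emph{hidden value} $d\in\{-1,0,1\}$. A round is encoded by the visible letter followed by a block of pads $\circ$ whose length is congruent to $d$ modulo $3$. Her answers to pads are ignored. The checker decodes each round and outputs it at the next visible letter. LTL formulas about rounds thus translate, with linear overhead, by skipping the pads.

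The $\exists$-player wins unless his word encodes infinitely many rounds whose visible letters begin with
\[
v_0\,\beta\,v_1\,\beta\cdots v_{T-1}\,\beta\,\lt{end}\qquad(T\geq1).
\]
Here the $v_i$ are main letters, and $\beta$ is a word over other letters that is fixed in Step~4. The main letters are applied from right to left: $\xi_T$ is the initial configuration, and $\xi_i=\xi_{i+1}\cdot v_i$. Let $d_i$ be the hidden value in the round of $v_i$, and let $j_0=0$ and $j_{i+1}=j_i+d_i\bmod N$.

She answers $v_i$ with a triple, which is her claim about the cells $j_i-1,j_i,j_i+1$ of $\xi_{i+1}$. The value $d_i$ selects one entry of this triple. For $i+1<T$, the local rule of $v_{i+1}$ must map her next triple to the selected entry. The last selected entry must be cell $j_T$ of $\xi_T$. She wins if she meets these requirements.

If $M$ does not accept, then $\xi_{i+1}$ is a first-order definable function of the suffix at $v_i$, by Step~2. LTL prophecies disclose it, and she wins by telling the truth.

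Let $M$ accept, and let her use $k$-types. The $\forall$-player uses pad blocks of length $2^k$, $2^k+1$, or $2^k+2$. Once he has fixed the visible word, (T2) and (T3) show that the types disclosed up to a visible letter do not depend on the hidden values from that round on. So he may choose each hidden value after seeing her answer. For large $r$, the encodings with main letters the reversals of $u^{pr}$ and $u^{pr+1}$ have the same $k$-type. Her first triple is the same for both, so for one of them its image is not cell $0$ of $\xi_0$. He plays that word. Whenever the image of a triple is wrong, one of its entries is wrong, and he selects it. Either she violates a local rule, or the last selected entry is wrong.

\emph{Step 4: Tracking the index.} The checker verifies the local rules. For the last requirement we need $\min(j_T,|w|)$, which determines cell $j_T$ of $\xi_T$.

For $N=n$, let $\beta$ be empty. The checker stores $j_i$ and reports failure, so $\chi$ is fixed. This is a $\forall\exists$ instance.

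For $N=2^n$, let $\beta=\lt{bit}^n$. In the $\beta$-block after $v_i$, she must write the binary digits of $j_{i+1}$, least significant first. Call these the \emph{new} digits. The checker subtracts $d_i$ on the fly and so obtains the \emph{old} digits. All indices are correct iff the old digits of the first block are $0$ and those of every other block equal the new digits of the block before. The checker tests the first condition, the format, and the last requirement with polynomially many states. For the second condition, a third, universal variable marks a $\lt{bit}$ round. At the first mark, the checker stores the new digit and its place, and it compares the digit with the old digit at that place in the next block. This is a $\forall\exists\forall$ instance with fixed $\chi$.

For $N=2^{2^n}$, let $\beta$ list the \emph{addresses} $0,\dots,2^n-1$ in order, each as the letter $\lt{bit}$ followed by $n$ visible binary digits. The usual counter formula expresses this format in polynomial size. She again writes one new digit in each $\lt{bit}$ round. The checker computes the old digits, tests those of the first block, and outputs $\lt{mark}$ for the first $\lt{bit}$ round with hidden value $1$. It outputs no rounds after the first $\lt{end}$. Let $a_l$ say that the $l$-th next visible letter is the digit $1$. The body requires
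\begin{align*}
\G\Big(&\lt{bit}\wedge\big(\neg\lt{main}\U(\lt{main}\wedge\X(\neg\lt{main}\U\lt{mark}))\big)\wedge{}\\
&\quad\textstyle\bigwedge_{l=1}^n\big(a_l\leftrightarrow\F(\lt{mark}\wedge a_l)\big)\ \rightarrow\ \big(\lt{new}\leftrightarrow\F(\lt{mark}\wedge\lt{old})\big)\Big).
\end{align*}
This compares the marked old digit with the new digit at the same address in the previous block. For each $j<|w|$, a formula of polynomial size says that the last block spells $j$, by listing the addresses of its $1$'s. Thus $\chi$ also expresses the last requirement. This is a $\forall\exists$ instance with a fixed checker.

In the last two cases, she can write correct indices because she knows the earlier hidden values. If she writes a wrong one, it is detected by the checker or exposed by a mark, and the visible word does not change. So the outcome is that of Step~3, and Lemma~\ref{lem:real} completes the proof.
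\qed
\end{proof}

%=====================================================================
\section{Prophecy Synthesis with Several Existential Blocks}
%=====================================================================

In this section, configurations of a Turing machine are finite words in which the state is attached to the scanned symbol. We write $C\to D$ if $C$ is a non-halting configuration and $D$ is its successor of the same length. A finite automaton that reads $C$ and $D$ in parallel recognizes this relation. The \emph{initial configurations} for an input $w$ consist of $w$ followed by any positive number of blanks.

\begin{theorem}[Undecidability]\label{thm:undec}
For every prefix that contains $\exists\forall\exists$, prophecy synthesis is complete for the recursively enumerable problems, already for a fixed formula.
\end{theorem}

\begin{proof}
Proofs can be enumerated and checked. For hardness, fix a deterministic machine $M$ with a complete halting problem that always makes a first step and never returns to its initial state. A \emph{conflict} is a pair of words of one of the following kinds, where $C,C',D,D'$ do not contain the separator $\#$:
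\begin{enumerate}
\item $(\#C\#,\ \#C')$ with $|C'|=|C|+1$;
\item $(\#C\#D\#,\ \#C'\#D'\#)$ with $|C|=|C'|$ and $|D|=|D'|$, where $C\to C'$, the configuration $C'$ is not halting, and $D\not\to D'$.
\end{enumerate}
Written on two tracks, the conflicts form a regular language. For an input $w$, consider the abstract instance $\exists y\,\forall x\,\exists y'$ with the following requirements.
\begin{enumerate}
\item[(a)] The word $y$ has infinitely many factors $\#C\#D\#$ such that $C$ is an initial configuration for $w$ and $D$ is its successor, up to the number of trailing blanks.
\item[(b)] Suppose that $x$ begins with $\circ^nz\,\lt{end}$, where $z$ spells a conflict $(u,u')$. Then $y'_0=0$ if $u$ occurs in $y$ at position $n$, and $y'_0=1$ if $u'$ does.
\end{enumerate}
A checker can signal the factors in (a) and the violations of (b), so the body is fixed.

Let $M$ halt on $w$ with computation $C_0\to\cdots\to C_T$, and let $y=(\#C_0\cdots\#C_T)^\omega$. The $C_i$ are distinct and of equal length, so no two factors of $y$ form a conflict. Only finitely many factors of $y$ have the shape $\#C\#$ or $\#C\#D\#$. An LTL prophecy tells whether the first track of $z$ is one of them. Playing $y'_0=0$ if it is, and $y'_0=1$ otherwise, satisfies (b).

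Conversely, take a proof that uses $k$-types, and let $y$ be its first witness. Suppose that the words of a conflict $z$ occur in $y$ at positions $n,n'\geq2^k$. The words $\circ^nz\,\lt{end}^\omega$ and $\circ^{n'}z\,\lt{end}^\omega$ have the same $k$-type. They receive the same $y'_0$, so one of them violates (b). Hence some suffix of $y$ has no conflicts.

By (a) and the first kind of conflict, we can take this suffix to be $\#C_0\#C_1\#\cdots$, with blocks of equal length, $C_0$ initial, and $C_0\to C_1$. Suppose that $M$ does not halt on $w$. The second kind of conflict, applied to $\#C_i\#C_{i+1}\#$ and $\#C_{i+1}\#C_{i+2}\#$, gives $C_{i+1}\to C_{i+2}$ by induction. Then no later block is initial, contrary to (a). So a proof exists iff $M$ halts, and Lemma~\ref{lem:real} applies.
\qed
\end{proof}

This reduction uses the restriction of~\cite{cfst} that prophecies mention only universal traces. With several blocks, it is also sound to let a prophecy mention the existential traces of earlier blocks, as produced by their strategies (cf.~\cite{bf25,wz}). We call the resulting proofs \emph{extended}. Lemma~\ref{lem:real} holds for them as well, because the earlier existential traces are silent. The boundary of decidability moves by one quantifier.

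\begin{theorem}[Extended Prophecies]\label{thm:extended}
For a given prefix, the existence of an extended proof is decidable if, and only if, the prefix does not contain $\forall\exists\forall\exists$.
\end{theorem}

\begin{proof}
\emph{Decidability.} For $\forall^*\exists^*\forall^*$, extended proofs are ordinary proofs. This leaves $\exists^+\forall^+\exists^+\forall^*$. The strategies of the first block produce an ultimately periodic word $y=vu^\omega$ over some alphabet $Y$. We may take $v$ nonempty and $u$ primitive, that is, not a power of a shorter word. Take a DPA over $Y\times A\times B$ for the remaining condition, which rejects if $y$ is not a tuple of traces. For given $y$, Theorem~\ref{thm:char} decides whether the rest of the proof exists: use the input alphabet $Y\times A$, and let the $\exists$-player win whenever the first component differs from $y$.

For $z=z_1\cdots z_n\in Y^+$, let
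\[
\maps(z)=\{f_{(z_1,a_1)}\cdots f_{(z_n,a_n)}\mid a_1,\dots,a_n\in A\},
\]
computed in the DPA that does not depend on $y$. We claim that the answer for $y$ depends only on $\maps(v)$ and $\maps(u)$. Cut the positions into one block of length $|v|$ followed by blocks of length $|u|$. Since $u$ is primitive, an LTL formula recognizes the starts of blocks in the periodic part from the next $|u|$ letters of $y$. Hence LTL prophecies about letters can disclose the current block and any first-order property of the following blocks. Conversely, by (T2), the current block and the $k$-type of the sequence of following blocks determine the $k$-types at all positions of the block. So we may treat blocks as letters. The proof of Theorem~\ref{thm:char}, with one more step for the first block, shows that the $\exists$-player wins iff $(q_0,0)\in fs(W(t))$ for all $f\in\maps(v)$ and $s,t\in\gen{\maps(u)}$. This proves the claim.

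A finite automaton computes $\maps(z)$ while reading $z$, and it is decidable whether a regular language contains a primitive word~\cite{ito}. We can therefore compute one $y$ for each of the finitely many pairs $(\maps(v),\maps(u))$ that occur, and test these.

\emph{Undecidability.} Fix a deterministic machine $M$ whose accepted inputs and rejected inputs are recursively inseparable. A \emph{$0$-conflict} is a pair $(+C,-C)$, and a \emph{$1$-conflict} is a pair $(+C,-D)$ with $C\to D$, where $+$ and $-$ are new symbols. For an input $w$, we define an abstract instance $\forall x\,\exists y\,\forall x'\,\exists y'$.

The word $x$ hides a finite word $h$ over the $\kappa$ configuration symbols and signs. Symbol number $i$ is written as a separator followed by a block of pads whose length is $i$ modulo $\kappa$, and $\lt{end}^\omega$ follows $h$. The word $y$ must be $0$ everywhere except at the first $\lt{end}$, where its bit is the \emph{color}. The word $x'$ spells a bit $c$ and a pair $(u,u')$ at the positions of the separators, and is blank elsewhere. For words of this form we require:
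\begin{enumerate}
\item[(a)] If $h=+C$, the color is $1$ when $C$ is initial for $w$, and $0$ when $C$ is rejecting.
\item[(b)] If $(u,u')$ is a $c$-conflict and the color is $c$, then $y'_0=0$ when $h=u$, and $y'_0=1$ when $h=u'$.
\end{enumerate}
A checker can detect all violations.

Let $M$ accept $w$, and let $Z$ be the set of configurations reachable by $\to$ from the initial ones. It is a finite union of single words and of words followed by arbitrarily many blanks, so it is first-order definable. Color $+C$ with $1$ iff $C\in Z$, and $-C$ with $1$ iff $C\notin Z$. A finite-state strategy computes this color, and (a) holds. No $c$-conflict has two words of color $c$. So playing $y'_0=0$ iff $u$ has color $c$ satisfies (b), and an LTL prophecy about $x'$ discloses this bit.

Let $M$ reject $w$, and suppose that an extended proof uses $k$-types. Encode each $h$ with pad blocks of lengths between $2^k$ and $2^k+\kappa-1$. The first strategy then gives each $h$ a color. Suppose that both words of a $c$-conflict get color $c$. Let $x'$ spell this conflict, and consider the two plays with $h=u$ and $h=u'$. The triples $(x,y,x')$ differ only in the lengths of the pad blocks, so they have the same $k$-type and receive the same $y'_0$. This contradicts (b). Hence, if $+C$ has color $1$ and $C\to D$, then $-D$ has color $0$ and $+D$ has color $1$. Following the rejecting computation from a sufficiently long initial configuration now contradicts (a).

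A decision procedure would thus separate the accepted inputs from the rejected ones.
\qed
\end{proof}

%=====================================================================
\section{Conclusions}
%=====================================================================

We have turned the soundness theorems for strategies with LTL prophecies into exact statements. With deterministic history variables, two forms of prophecy prove every true HyperLTL formula. Without them, provability for a single existential block is a closure condition on predicate transformers, and we have given matching bounds for deciding it. With a second existential block, provability is undecidable.

For a user of the method, the results suggest adding history variables when a proof attempt fails: they always suffice, whereas deciding whether they can be avoided is harder than model checking itself. We have not optimized the size of the prophecies, and we have not determined the complexity of the decidable case $\exists^+\forall^+\exists^+\forall^*$ for extended proofs.

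\end{document}
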